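# Universality and Carnot limits of the Dicke quantum Otto heat machine

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the quantum Otto machine whose working substance is the Dicke model of $N$ qubits and one bosonic mode. Numerical work has shown that, at selected temperatures, the coupling strength switches this machine between engine, refrigerator, heater and accelerator, and can raise its performance above that of the uncoupled system. We prove that the improvement extends to the Carnot bounds, with an output per cycle that diverges with $N$. For collective reservoirs at temperatures $\omega\ll T\ll N\omega$ we obtain the heats in closed form in both phases. For every frequency ratio and temperature ratio, the efficiency and the coefficient of performance can then be brought within $O(N^{-1/3})$ of their Carnot values, with output of order $N^{1/3}$. If the reservoirs act on individual qubits and the temperature ratio is below the frequency ratio, the Carnot values are approached at any fixed temperatures, with a deficit of exact order $N^{-1/2}$ and output of order $N^{1/2}$. Whenever the two ratios differ, one of these two types of reservoir gives all four working regimes at every temperature for large $N$. The Carnot limit can be approached both with entangled states and with asymptotically separable ones.

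## I. Introduction

A central question of quantum thermodynamics is how interactions inside a working substance change the performance of a thermal machine. The quantum Otto cycle is a convenient setting for it, because its heats are fixed by two energy spectra [1]. For uncoupled qubits and oscillators whose frequency moves between $\omega_c$ and $\omega_h$, the efficiency is $1-\omega_c/\omega_h$. The machine is then an engine if $T_h/T_c>\omega_h/\omega_c$ and a refrigerator if the inequality is reversed.

Light-matter coupling changes this picture. Altintas, Hardal and Müstecaplıoğlu found numerically that a Rabi engine can come close to the Carnot efficiency at low temperature [2]. Xu, Jin, Neto and de Almeida [3], whose work is our starting point, diagonalized the Dicke model for up to 56 qubits. They found that the machine is *universal*: varying the coupling produces an engine, a refrigerator, a heater and an accelerator. They also observed improved performance around the superradiant transition, with no visible relation to entanglement. Later numerical studies treated the Rabi-Stark [4], Dicke-Stark [5] and Dicke-Hubbard [6] models. Carnot efficiency was seen numerically in a low-temperature Stirling cycle of the Dicke model [7], and Ref. [8] treats a collective-spin Otto engine with commuting strokes.

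Analytical results near the Carnot point are available for other substances. Campisi and Fazio considered spectra that are rescaled as a whole, with the scale factor tuned to the temperature ratio [9]. A Carnot point is known for the free-fermion Ising chain [10], and interaction-driven engines have been solved for the mean-field Ising model [11]. The Dicke spectrum is neither rescaled as a whole nor known in closed form. To our knowledge, it has not been proved when the Dicke machine is universal or how far its performance can be raised.

In this work we address both questions, with the frequencies held fixed. Result 1 proves universality at all temperatures for large $N$, and at low temperatures for every $N$, under the uncoupled positive-work condition. Result 2 solves the cycle of Ref. [3] at high temperature and shows that it approaches both Carnot bounds with diverging output. Result 3 does the same at fixed temperatures, with a sharp exponent, for reservoirs that act on individual qubits.

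Section II derives the spectral estimates, and Sec. III defines the cycle. Section IV treats the working regimes, the figures of merit and the quantum correlations. Section V concludes.

## II. The model

With $\hbar=k_B=1$, the resonant Dicke Hamiltonian is

$$
H=\omega(a^\dagger a+J_z)+\frac{2\lambda}{\sqrt N}(a+a^\dagger)J_x ,\qquad g=\frac{2\lambda}{\omega},
\tag{1}
$$

where $J_\alpha=\frac12\sum_k\sigma_\alpha^k$. In this section the total spin is $j=N/2$. For large $N$ the ground state is normal for $g<1$ and superradiant for $g>1$ [12]. The parity $\exp[i\pi(a^\dagger a+J_z+j)]$ is conserved.

We list the eigenvalues $E_1,E_2,\dots$ in one of two ways. In *energy order* the list is nondecreasing. In *parity order* it is $E_1^+,E_1^-,E_2^+,E_2^-,\dots$, where $E_n^\pm$ is the $n$th level of parity $\pm$. Our statements hold for both lists unless we say otherwise.

The letters $c,C$ denote positive constants independent of $N$ and of the level index. We write $x\asymp y$ for $cy\le x\le Cy$, and $x_+=\max(x,0)$.

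**An estimate for every level.** On the unit sphere define

$$
u(\mathbf n)=n_z-\tfrac12g^2n_x^2,\qquad
u_0=\min u=\begin{cases}-1,&g\le1,\\ -\frac12(g^2+g^{-2}),&g\ge1.\end{cases}
$$

Put $M=N\omega/2$ and $\mathcal E=Mu_0$, and let

$$
V(t)=\frac{N+1}{4\pi\omega}\int\big[t-M(u-u_0)\big]_+\,d\Omega ,\qquad t\ge0 .
\tag{2}
$$

This is the integrated semiclassical density of states of Refs. [13,14]. It is convex and strictly increasing, so its inverse $\varepsilon(v)$ is concave, with $\varepsilon(0)=0$.

We represent the quantum spectrum by the step function $E(v)=E_{\lceil v\rceil}-\mathcal E$. We claim that, for all $N$, $g$ and $v>0$,

$$
|E(v)-\varepsilon(v)|\le3\Big[D+\sqrt{D\,\varepsilon(v)}\Big],\qquad D=2\omega(1+g^2).
\tag{3}
$$

The proof uses coherent states, as Hepp and Lieb did for the Dicke free energy [15]. The products $|z\rangle=|\alpha\rangle|\mathbf n\rangle$ of field and spin coherent states resolve the identity with $d\mu=(N+1)\,d^2\alpha\,d\Omega/4\pi^2$. Set

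$$
h_s=\omega\Big|\alpha+\frac{gs\,n_x}{\sqrt N}\Big|^2+\omega s\,n_z-\frac{\omega g^2s^2n_x^2}{N}.
$$

Then $\langle z|H|z\rangle=h_j$ and $H=\int(h_{j+1}-\omega)|z\rangle\langle z|\,d\mu$. The Berezin-Lieb inequalities [16] state that, for convex $f$,

$$
\int f(h_j)\,d\mu\le\operatorname{Tr}f(H)\le\int f(h_{j+1}-\omega)\,d\mu .
$$

In each integral we translate $\alpha$ at fixed $\mathbf n$ to remove the displacement. After this, $\mu\{h_j\le\mathcal E+t\}=V(t)$. Also $h_{j+1}-\omega\ge h_j-D$, because $(j+1)^2-j^2\le2N$. For nonnegative, nonincreasing convex $f$ we therefore have

$$
\int_0^\infty f(\varepsilon(v))\,dv\le\int_0^\infty f(E(v))\,dv\le\int_0^\infty f(\varepsilon(v)-D)\,dv .
\tag{4}
$$

Consider first the energy order. Let $G(v)=\int_0^vE$ and $G_{\rm cl}(v)=\int_0^v\varepsilon$. We have $G(v)=\sup_t[tv-\int_0^\infty(t-E)_+]$, and likewise for $G_{\rm cl}$. Equation (4) thus gives

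$$
G_{\rm cl}(v)-Dv\le G(v)\le G_{\rm cl}(v).
$$

Compare $E(v)$ with its averages over $[v,(1+s)v]$ and $[(1-s)v,v]$. By concavity of $\varepsilon$,

$$
E\le(1+s)\varepsilon+D/s\quad(s>0),\qquad E\ge(1-s)\varepsilon-D/s\quad(0<s\le1).
$$

Take $s=\sqrt{D/\varepsilon}$, except that in the second inequality we take $s=1$ if $\varepsilon<D$. This yields

$$
|E(v)-\varepsilon(v)|\le D+2\sqrt{D\varepsilon(v)} .
\tag{5}
$$

For the parity order, write $H=\omega A^\dagger A+H_s$, with $A=a+gJ_x/\sqrt N$ and $H_s=\omega J_z-\omega g^2J_x^2/N$. From $J_x^2\le j(j+1)-J_z^2$ we get $H_s\ge\mathcal E-\omega g^2/2$. Hence $\omega\|A\psi\|^2\le\langle H\rangle_\psi-\mathcal E+D$ for normalized $\psi$.

The photon shift $S|k\rangle=|k+1\rangle$ is an isometry that reverses parity. It satisfies

$$
S^\dagger HS=H+\omega+\frac{g\omega}{\sqrt N}J_x(B+B^\dagger),
$$

where $B|0\rangle=0$ and $B|k\rangle=(\sqrt{k+1}-\sqrt k)|k-1\rangle$ for $k\ge1$. These matrix elements give $\|B+B^\dagger\|\le1$ and $\|a^\dagger(B+B^\dagger)\|\le3/2$. Substituting $gJ_x/\sqrt N=A^\dagger-a^\dagger$, we find

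$$
\langle H\rangle_{S\psi}\le\langle H\rangle_\psi+\tfrac52\omega+\sqrt{\omega\big(\langle H\rangle_\psi-\mathcal E+D\big)} .
$$

Let $x\le x'$ be the two numbers $E_n^\pm-\mathcal E$. The min-max principle gives $x'-x\le\frac52\omega+\sqrt{\omega(x+D)}$. The levels $2n-1$ and $2n$ of the energy order, measured from $\mathcal E$, both lie in $[x,x']$. For $2n-2<v\le2n$, Eq. (5) and $\omega\le D/2$ then give $x'-x\le2D+\sqrt{D\varepsilon(v)}$. Adding this to Eq. (5) proves Eq. (3).

**The function $\varepsilon$.** Let $\mathcal A(s)$ be the area of $\{u-u_0\le s\}$, so that

$$
V(t)=\frac{(N+1)M}{4\pi\omega}\int_0^{t/M}\mathcal A(s)\,ds .
$$

For bounded $g$, smoothness of $u$ gives $c\min(s,1)\le\mathcal A(s)\le4\pi$, and $\mathcal A=4\pi$ for large $s$. Thus $\omega v/(N+1)\le\varepsilon(v)\le C(\sqrt v+v/N)$. By Eq. (3),

$$
\frac{cn}{N}-C\le E_n-\mathcal E\le Cn,\qquad \lim_{n\to\infty}\frac{E_n}{n}=\frac{\omega}{N+1}.
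\tag{6}
$$

Now let $g$ range over a compact set that excludes $1$. For $g<1$, the function $u$ has one minimum, at the south pole, with Hessian eigenvalues $1-g^2$ and $1$. For $g>1$,

$$
u-u_0=\tfrac12g^2\big[(n_z+g^{-2})^2+n_y^2\big].
$$

There are then two minima, with $|n_x|=\sqrt{1-g^{-4}}$, and near them $d\Omega=dn_y\,dn_z/|n_x|$. In both cases the Morse lemma gives $\mathcal A(s)=2\pi s/\phi+O(s^2)$, where

$$
\phi(g)=\begin{cases}\sqrt{1-g^2},&g<1,\\ \frac12\sqrt{g^4-1},&g>1.\end{cases}
$$

It follows that $V(t)\le Ct^2$ and $V(t)=(1+1/N)\,t^2/(2\phi\omega^2)+O(t^3/N)$. For $v\le N^2$ we have $\varepsilon\asymp\sqrt v$, and inversion gives $\varepsilon=\omega\sqrt{2\phi v}+O[(\sqrt v+v)/N]$. For $v\ge N^2$ the same formula holds because $\varepsilon$ and $\sqrt v$ are both $O(v/N)$. Together with Eq. (3),

$$
E(v)=\omega\sqrt{2\phi v}+O\Big(1+v^{1/4}+\sqrt{v/N}+v/N\Big),\qquad E(v)\ge c\sqrt v-C .
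\tag{7}
$$

**Low levels in the normal phase.** Fix $g<1$. As $N\to\infty$, each $E_n+N\omega/2$ converges, up to a common constant, to the $n$th entry of the corresponding list for

$$
\nu_-n_-+\nu_+n_+,\qquad \nu_\pm=\omega\sqrt{1\pm g},\qquad n_\pm=0,1,\dots
\tag{8}
$$

The parity of such a level is $(-1)^{n_-+n_+}$. This is the known Holstein-Primakoff spectrum [12], and we include a short proof of convergence.

Put $K=a^\dagger a+b^\dagger b+1$ and $b_N=(1-b^\dagger b/N)_+^{1/2}\,b$. Then $H+(N/2+1)\omega$ is the restriction to $b^\dagger b\le N$ of

$$
\omega K+\tfrac12g\omega(a+a^\dagger)(b_N+b_N^\dagger)\equiv\omega K^{1/2}(1+Y_N)K^{1/2}.
$$

The remaining states decouple and have energies above $N\omega$. The bounds $(a+a^\dagger)^2\le4a^\dagger a+2$ and $(b_N+b_N^\dagger)^2\le4b^\dagger b+2$ give $\|Y_N\|\le g<1$.

The operators $Y_N$ converge on each Fock state, and hence strongly. Since $K^{-1/2}$ is compact, $K^{-1/2}(1+Y_N)^{-1}K^{-1/2}$ converges in norm. The eigenvalues in each parity sector therefore converge to those of the quadratic Hamiltonian, whose normal modes give Eq. (8).

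## III. Quantum Otto cycle

We take $\omega_c=1$ as the unit of energy and write

$$
r=\omega_h/\omega_c>1,\qquad \tau=T_h/T_c>1,\qquad \beta_i=1/T_i .
$$

The coupling $\lambda$ is constant during a cycle, so $g_c=2\lambda$ and $g_h=2\lambda/r$. The four strokes are those of Ref. [3].

1. *Hot isochore.* At frequency $\omega_h$ the system reaches the Gibbs populations $p_n^h\propto e^{-\beta_hE_n^h}$.
2. *Adiabatic expansion.* Each population is carried from $E_n^h$ to $E_n^c$.
3. *Cold isochore.* At frequency $\omega_c$ the system reaches $p_n^c\propto e^{-\beta_cE_n^c}$.
4. *Adiabatic compression.* Each population is carried back from $E_n^c$ to $E_n^h$.

A slow stroke follows the parity order if levels of equal parity do not cross. It follows the energy order if crossings between opposite parities are lifted as well. We take either pairing as the definition of the ideal cycle. The reservoirs of Ref. [3] are *collective*: they keep $j=N/2$. We assume this everywhere except in Result 3.

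The heats absorbed and the work delivered are

$$
Q_h=\sum_nE_n^h(p_n^h-p_n^c),\qquad Q_c=\sum_nE_n^c(p_n^c-p_n^h),\qquad W=Q_h+Q_c .
\tag{9}
$$

The entropy produced per cycle is

$$
\Sigma=-\beta_hQ_h-\beta_cQ_c=\sum_n(p_n^h-p_n^c)\ln\frac{p_n^h}{p_n^c}\ge0 .
\tag{10}
$$

The efficiency $\eta=W/Q_h$ and the coefficient of performance (COP) $\xi=Q_c/|W|$ have Carnot values $\eta_C=1-1/\tau$ and $\xi_C=1/(\tau-1)$. For an engine and a refrigerator, respectively,

$$
\eta_C-\eta=\frac{T_c\Sigma}{Q_h},\qquad \frac1\xi-\frac1{\xi_C}=\frac{T_h\Sigma}{Q_c}.
\tag{11}
$$

When $\Sigma>0$, the number $\zeta=Q_h/(T_c\Sigma)$ determines which of the four allowed regimes [17] occurs. Indeed, $Q_c=-T_c\Sigma(1+\zeta/\tau)$ and $W=T_c\Sigma(\eta_C\zeta-1)$, which gives the following table.

| Regime | Signs of $(Q_h,Q_c,W)$ | Range |
|---|---|---|
| Refrigerator | $(-,+,-)$ | $\zeta<-\tau$ |
| Heater | $(-,-,-)$ | $-\tau<\zeta<0$ |
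| Accelerator | $(+,-,-)$ | $0<\zeta<1/\eta_C$ |
| Engine | $(+,-,+)$ | $\zeta>1/\eta_C$ |

By Eq. (6), the sums (9) converge locally uniformly in $\lambda$, so the heats are continuous. Moreover, $\Sigma=0$ requires $\beta_hE_n^h-\beta_cE_n^c$ to be independent of $n$. The limit in Eq. (6) excludes this unless $\tau=r$. Applying the intermediate value theorem to $\zeta$ gives the following rule.

**Ordering rule.** *If $\tau\ne r$, every interval of couplings that contains an engine and a refrigerator also contains open intervals of heaters and of accelerators.*

## IV. Results and discussions

### A. Working regimes

**Result 1.** *Let $\tau>r$.*

*(a) For every $T_c>0$ and all sufficiently large $N$, the four regimes occur within $0\le\lambda<\omega_c/2$.*

*(b) For every $N\ge1$, with levels in energy order, the four regimes occur once $T_c$ is small enough. As $T_c\to0$ at fixed $\tau$, the suprema over $\lambda$ of the engine efficiency and the refrigerator COP tend to $\eta_C$ and $\xi_C$.*

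In the diagrams of Ref. [3] for $N=8$, only the engine survives above a threshold in $T_h$. Part (a) shows that this threshold is a finite-size effect.

*Proof of (a).* At $\lambda=0$ we have $E_n^h=rE_n^c$. Hence $Q_h=r[U(T_h/r)-U(T_c)]>0$, where $U(T)$ is the thermal energy of the cold Hamiltonian. Also $W=(1-1/r)Q_h>0$, so the machine is an engine.

For fixed $\lambda<1/2$, Eqs. (6) and (7) allow dominated convergence in Eq. (9). The heats therefore converge to those of the spectra (8). Write $\nu=\sqrt{1-2\lambda}$ for the soft frequency of the cold spectrum. The states with $n_+=0$ show that the $n$th cold level is at most $n\nu$ in either list. With the limiting hot populations,

$$
\lim_{N\to\infty}Q_c\ge\frac{\nu}{e^{\nu/T_c}-1}-\nu\sum_nn\,p_n^h .
$$

The last sum stays bounded as $\lambda\uparrow1/2$, because $g_h\le1/r$. The right side then tends to $T_c>0$. Some fixed $\lambda<1/2$ therefore gives a refrigerator for all large $N$, and the ordering rule completes the proof. ∎

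*Proof of (b).* In the position representation of the field,

$$
H=\tfrac12\omega(-\partial_x^2+x^2-1)+\omega J_z+g\omega\sqrt{2/N}\,xJ_x .
$$

In the eigenbasis of $J_x$, the matrix $J_z$ is tridiagonal, and its off-diagonal entries can be chosen negative. Thus $e^{-tH}$ is positivity improving. By the Perron-Frobenius theorem [18], the ground state $\psi$ is unique. Consequently $\gamma(g)=(E_2-E_1)/\omega$ is positive and continuous, and $|\psi(x)|^2$ is even.

We first show that $\gamma$ decays faster than any power of $g$, using the standard exponential-weight argument of Agmon. For bounded real Lipschitz $f(x)$,

$$
\langle f\psi|(H-E_1)|f\psi\rangle=\tfrac12\omega\|f'\psi\|^2 .
\tag{12}
$$

A coherent trial state gives $E_1\le\mathcal E\le-N\omega g^2/4$. Put $L=g\sqrt N/8$. On $|x|\le L$ the matrix potential exceeds $E_1$ by at least $\omega N(g^2/8-1)$, which is at least $2\omega$ for large $g$.

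Take $f=(e^{L-|x|}-1)_+$, for which $f'^2\le2f^2+2$. Equation (12) gives $\|f\psi\|\le1$. The ground-state probability $P$ of $|x|\le1$ is then at most $(e^{L-1}-1)^{-2}$.

Next take $f=x$ on $[-1,1]$ and $f=\operatorname{sgn}x$ outside. Then $f\psi\perp\psi$, and Eq. (12) gives

$$
\gamma(g)\le\frac{P}{2(1-P)}\le Ce^{-cg}.
$$

Let $\Delta_i=\omega_i\gamma(g_i)$ and $\kappa_1(\lambda)=\Delta_h/\Delta_c$. This ratio is continuous and equals $r$ at $\lambda=0$. It is unbounded, since otherwise $\gamma(rg)\ge c\,\gamma(g)$ for all $g$, and iteration would bound $\gamma(r^\ell)$ below by a power of $r^\ell$. Hence there are nonempty open sets of couplings on which $\kappa_1$ is arbitrarily close to $\tau$, on either side.

These sets contain couplings at which both spectra are nondegenerate. To see this, note that $H$ is an analytic family of type (A) with compact resolvent, so its eigenvalues form real-analytic branches in $g$ [19]. Branches that meet at $g=0$ have the same excitation number. Their slopes are the eigenvalues of a tridiagonal matrix with nonzero off-diagonal entries, and so are distinct. No two branches coincide identically, and degeneracies occur at only countably many couplings.

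Fix a nondegenerate coupling in one of these sets and put $x_i=e^{-\Delta_i/T_i}$. As $T_c\to0$,

$$
Q_h=\Delta_h(x_h-x_c)+o(x_h+x_c),\qquad Q_c=-\Delta_c(x_h-x_c)+o(x_h+x_c).
$$

If $1<\kappa_1<\tau$, then $x_c/x_h\to0$, and we have an engine with $\eta\to1-1/\kappa_1$. If $\kappa_1>\tau$, then $x_h/x_c\to0$, and we have a refrigerator with $\xi\to1/(\kappa_1-1)$. Letting $\kappa_1$ approach $\tau$ gives the Carnot values. The ordering rule gives the other two regimes. ∎

### B. Efficiency and coefficient of performance

The output in Result 1(b) is exponentially small in $1/T_c$. We now show that the Carnot bounds can also be approached with diverging output.

Define the effective compression ratio $\kappa=r\sqrt{\phi(g_h)/\phi(g_c)}$. With $y=4\lambda^2$,

$$
\kappa^4=\begin{cases}
r^2(r^2-y)/(1-y),&0\le y<1,\\[2pt]
4r^2(r^2-y)/(y^2-1),&1<y<r^2,\\[2pt]
(y^2-r^4)/(y^2-1),&y>r^2 .
\end{cases}
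\tag{13}
$$

On the first interval $\kappa$ rises from $r$ to infinity. On the second, where only the cold ground state is superradiant, it falls from infinity to zero. On the third it stays below one. The equation $\kappa=\tau$ has the solutions

$$
y_1=\frac{\tau^4-r^4}{\tau^4-r^2},\qquad
y_2=\frac{\sqrt{\tau^8+4r^4\tau^4+4r^4}-2r^2}{\tau^4}.
\tag{14}
$$

The first applies when $\tau>r$. The second applies for all $r,\tau>1$.

**Result 2.** *Fix $r,\tau>1$ and put $\theta=T_c^{-1/2}+T_c/N$.*

*(a) For small $\theta$, uniformly on compact sets of couplings that exclude $\omega_c/2$ and $\omega_h/2$,*

$$
\frac{Q_h}{T_c}=2(\tau-\kappa)+O(\theta),\qquad
\frac{Q_c}{T_c}=-\frac{2(\tau-\kappa)}{\kappa}+O(\theta),
\tag{15}
$$

$$
\Sigma=\frac{2(\tau-\kappa)^2}{\tau\kappa}+O\big(\theta|\tau-\kappa|+\theta^2\big).
\tag{16}
$$

*(b) There are constants $\Lambda,\delta_0>0$, depending only on $r$ and $\tau$, with the following property. If $\Lambda N^{-1/3}\le\delta\le\delta_0$, there is a temperature $T_c\asymp N\delta$ at which two couplings near each applicable point (14) give, respectively, an engine and a refrigerator with*

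$$
\eta_C-\eta\asymp\delta,\quad W\asymp N\delta^2;\qquad\qquad
\xi_C-\xi\asymp\delta,\quad Q_c\asymp N\delta^2 .
\tag{17}
$$

*If $\tau\neq r$, heaters and accelerators occur between these two couplings.*

In particular, $\delta=\Lambda N^{-1/3}$ gives a Carnot deficit of order $N^{-1/3}$ and an output of order $N^{1/3}$.

*Proof.* Set $v=T_c^2w^2$ and $X_i(w)=\beta_iE^i(v)$. If $\theta\le1$, then $1\le T_c\le N$, and Eq. (7) becomes

$$
X_i=k_iw+O\big(\theta(1+w^2)\big),\qquad X_i\ge cw-C,\qquad k_i=\frac{T_c}{T_i}\,\omega_i\sqrt{2\phi(g_i)} .
$$

Here $k_h/k_c=\kappa/\tau$, and the constants are also independent of $T_c$.

With respect to the measure $w\,dw$, the Gibbs populations have densities $p_i\propto e^{-X_i}$. We compare them with the normalized densities $q_i=k_i^2e^{-k_iw}$, under which $w$ has mean $2/k_i$. The mean value theorem bounds $|e^{-X_i}-e^{-k_iw}|$ by $C\theta(1+w^2)e^{-cw}$. The normalizations thus differ by $O(\theta)$, and

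$$
|p_i-q_i|\le C\theta(1+w^2)e^{-cw}.
$$

It follows that

$$
\beta_hQ_h=\int X_h(p_h-p_c)\,w\,dw=2(1-k_h/k_c)+O(\theta).
$$

Exchanging $h$ and $c$ gives the other half of Eq. (15).

For the entropy production, write $\Sigma=\int(X_c-X_h)(p_h-p_c)\,w\,dw$. Replace the two factors by $(k_c-k_h)w$ and $q_h-q_c$. The resulting integral is $2(k_c-k_h)^2/(k_ck_h)$. Since $|q_h-q_c|\le C|k_c-k_h|e^{-cw}$, the replacement costs $O(\theta|k_c-k_h|+\theta^2)$. This proves Eq. (16).

For (b), choose $\lambda$ near a point (14) with $\kappa=\tau\mp\delta$. There is a constant $L$ such that, for $L\theta\le\delta\le\delta_0$, each error in Eqs. (15) and (16) is at most half its main term. Then $|Q_h|\asymp|Q_c|\asymp T_c\delta$ and $\Sigma\asymp\delta^2$.

For small $\delta_0$, Eq. (11) now gives an engine at $\kappa=\tau-\delta$ and a refrigerator at $\kappa=\tau+\delta$, each with a deficit of order $\delta$. The choice $T_c=N\delta/2L$ satisfies $L\theta\le\delta$ whenever $\delta\ge2LN^{-1/3}$. This gives Eq. (17), and the ordering rule gives the last assertion. ∎

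Equation (15) determines the phase diagram for $1\ll T_c\ll N$, away from the critical couplings and the regime boundaries. The machine is an accelerator for $\kappa<1$, an engine with $\eta\to1-1/\kappa$ for $1<\kappa<\tau$, and a refrigerator with $\xi\to1/(\kappa-1)$ for $\kappa>\tau$.

In the normal phase $\kappa>r$ for every $\lambda>0$, so the limiting engine always outperforms the uncoupled one in efficiency. For the ratios $r=2$ and $\tau=3$ used in Ref. [3], Eq. (14) gives $\lambda\approx0.459$ and $\lambda\approx0.557$. Near both couplings the efficiency approaches $2/3$, against $1/2$ without coupling.

One often treats $N=\infty$ by letting each normal mode in Eq. (8) keep its own occupation. That prescription defines a different cycle. Its entropy production at high temperature is $\sum_\pm(\tau-\kappa_\pm)^2/(\tau\kappa_\pm)$, where $\kappa_\pm=\nu_\pm^h/\nu_\pm^c$. This cannot vanish for $0<\lambda<1/2$, because $\kappa_+<r<\kappa_-$.

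The cycle (9) instead preserves the level index, which is the quantum counterpart of the enclosed phase-space volume in Hertz's adiabatic invariant. At high temperature it depends only on $\kappa=\sqrt{\kappa_+\kappa_-}$. The independent-mode calculation therefore misses the Carnot point $y_1$.

In Result 2 the temperatures grow with $N$. They can be kept fixed if the reservoirs are *local*, by which we mean that each isochore ends in the Gibbs state on the full space of the $N$ qubits and the mode. The Hamiltonian then splits into blocks of total spin $j$, with multiplicities

$$
d_j=\frac{2j+1}{N/2+j+1}\binom{N}{N/2-j}.
$$

The adiabatic strokes preserve each block and pair its levels as before.

**Result 3.** *Take local reservoirs, any fixed $T_c>0$, and $1<\tau<r$. Define*

$$
\lambda_*=\frac12\sqrt{\frac{\omega_h\omega_c}{\tau}\coth\frac{\omega_h}{2T_h}} .
\tag{18}
$$

*There are an interval $I$ around $\lambda_*$ and a constant $\Lambda$, both independent of $N$, such that the following hold for large $N$.*

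*(a) For $\lambda\in I$ with $|\lambda-\lambda_*|\ge\Lambda N^{-1/2}$, the machine is an engine above $\lambda_*$ and a refrigerator below it. Its Carnot deficit is $\asymp|\lambda-\lambda_*|$, and its output, $W$ or $Q_c$, is $\asymp N|\lambda-\lambda_*|$.*

*(b) All four regimes occur within $|\lambda-\lambda_*|\le\Lambda N^{-1/2}$.*

*(c) The best engine and the best refrigerator in $I$ satisfy*

$$
\eta_C-\sup\eta\asymp N^{-1/2},\qquad \xi_C-\sup\xi\asymp N^{-1/2}.
\tag{19}
$$

For these temperatures the uncoupled system cannot run as an engine at all.

*Proof.* Put $m=2j/N$. A block with $j>0$ is the model of Sec. II with $N$ replaced by $2j$ and $g$ by $g\sqrt m$. Its levels are $E^i_{j,n}=Ne_i(m)+R^i_{j,n}$, where

$$
e_i(m)=\begin{cases}-\frac12\omega_im,&g_i^2m\le1,\\[2pt] -\frac14\omega_i(g_i^2m^2+g_i^{-2}),&g_i^2m\ge1 .\end{cases}
$$

Equation (6) gives $cn/N-C\le R^i_{j,n}\le Cn$. This also holds for $j=0$, which is a free oscillator.

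Let $s(m)$ be the binary entropy of $(1+m)/2$, and put $f_i=\beta_ie_i-s$. This is the standard mean-field free energy, resolved in total spin [15,20]. We have

$$
\frac{f_i'(m)}{m}=\frac{\operatorname{artanh}m}{m}-\frac{\beta_i\omega_i}{2}\max\Big(\frac1m,\,g_i^2\Big).
\tag{20}
$$

The right side increases strictly from $-\infty$ to $\infty$ on $(0,1)$. Hence $f_i$ has a unique minimizer $m_i$.

Let $m_*=\tanh(r/2T_h)$. At $\lambda=\lambda_*$ we have $g_h^2m_*=1/(r\tau)<1$ and $g_c^2m_*=r/\tau>1$. Substitution in Eq. (20) shows that $m_h=m_c=m_*$ there.

Near $\lambda_*$, the minimizer $m_h$ is constant, while $m_c$ solves $\operatorname{artanh}(m_c)/m_c=2\beta_c\lambda^2$. Thus $\delta=m_c-m_h$ has the sign and the order of $\lambda-\lambda_*$.

Choose a small closed interval $U\subset(0,1)$ centered at $m_*$. Then choose $I$ so small that $m_c$ stays in the middle half of $U$ and $g_h^2m<1<g_c^2m$ holds uniformly on $I\times U$. By Eq. (20), $f_i(m)-f_i(m_i)\asymp(m-m_i)^2$ on $U$.

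For $m\in U$, Eq. (7) improves the lower bound on $R^i_{j,n}$ to $c\sqrt n-C$. Hence $\sum_ne^{-\beta_iR^i_{j,n}}\asymp1$. The conditional means of $|R^h|$ and $|R^c|$ in such a block are bounded in both Gibbs states. Stirling's formula gives $d_j\asymp N^{-1/2}e^{Ns(m)}$ on $U$.

Outside $U$ we have $d_j\le e^{Ns(m)}$ and $f_i\ge f_i(m_i)+c$, while the sums over $n$ grow at most polynomially in $N$. These blocks contribute exponentially little to all the averages below.

The distribution of the total spin therefore satisfies

$$
P_i(j)\asymp N^{-1/2}e^{-N[f_i(m)-f_i(m_i)]}\quad(m\in U),\qquad
\big\langle(m-m_i)^2\big\rangle_i\le C/N .
\tag{21}
$$

On $U$ we have $e_h=-rm/2$ and $e_c=-\lambda^2m^2+\text{const}$. Consequently

$$
Q_h=\tfrac12rN\delta+O(\sqrt N),\qquad Q_c=-\lambda^2(m_c+m_h)N\delta+O(\sqrt N).
\tag{22}
$$

Next we show that

$$
\Sigma\asymp1+N\delta^2 .
\tag{23}
$$

Let $F=f_c-f_h=\beta_ce_c-\beta_he_h$. On $U$ this is a quadratic polynomial with $F''=-2\beta_c\lambda^2\ne0$. Also $F'(m_h)$ and $F'(m_c)$ are $O(\delta)$. Equations (10) and (21) give

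$$
\Sigma=N\big[F(m_h)-F(m_c)\big]+O\big(1+\sqrt N|\delta|\big).
$$

The bracket equals $[f_c(m_h)-f_c(m_c)]+[f_h(m_c)-f_h(m_h)]\asymp\delta^2$. This proves the upper bound in Eq. (23). It also proves the lower bound when $\sqrt N|\delta|$ exceeds a large constant.

It remains to prove $\Sigma\ge c$ when $\sqrt N|\delta|$ is bounded. With $x=\sqrt N(m-m_h)$, Eq. (21) gives

$$
\ln\frac{P_h(j)}{P_c(j)}=-\beta_c\lambda^2x^2+O(1+|x|).
$$

For a sufficiently large fixed $L$, this is below $-1$ on $L\le x\le L+1$. By Eq. (21), that window has $P_h$-probability at least $c$. The log-sum inequality gives $\Sigma\ge\sum_j(P_h-P_c)\ln(P_h/P_c)$. Every term is nonnegative, and each term in the window is at least $P_h(j)$. This proves Eq. (23).

Part (a) follows from Eqs. (11), (22) and (23), after shrinking $I$ if necessary. Since $\Sigma>0$ on $I$, the function $\zeta$ is continuous there, which gives (b). Finally, Eq. (11) bounds either deficit below by

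$$
c\,\frac{1+N\delta^2}{\sqrt N+N|\delta|}\ge\frac{c'}{\sqrt N}.
$$

Part (a) attains this order at $|\lambda-\lambda_*|=\Lambda N^{-1/2}$, which proves (c). ∎

### C. Quantum correlations at thermal equilibrium

Reference [3] found no correspondence between the peaks of negativity and those of performance. For collective reservoirs we can sharpen this observation at the Carnot limit.

Let $\rho=e^{-\beta H}/Z$, and define

$$
\sigma=\int q(z)\,|z\rangle\langle z|\,d\mu,\qquad q=e^{-\beta h_j}/Z_{\rm cl}.
$$

Each $|z\rangle$ is a product of $N$ qubit states and a coherent field state. Thus $\sigma$ is fully separable, and its field has a positive Glauber $P$ function.

The upper Berezin-Lieb inequality, applied to $\sigma$, gives $\operatorname{Tr}\sigma\ln\sigma\le\int q\ln q\,d\mu$. Also $\operatorname{Tr}\sigma H=\int qh_j\,d\mu$. The relative entropy therefore obeys $S(\sigma\|\rho)\le\ln(Z/Z_{\rm cl})$, and Eq. (4) bounds this by $\beta D$. Pinsker's inequality yields, for all $N$, $\lambda$ and $T$,

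$$
\|\rho-\sigma\|_1\le2\sqrt{\frac{\omega(1+g^2)}{T}} .
\tag{24}
$$

The state after either adiabatic stroke differs in trace norm from the next Gibbs state by $\sum_n|p_n^h-p_n^c|$. By Pinsker's inequality and Eq. (10), this is at most $\sqrt\Sigma$. In Result 2(b) with $\delta=\Lambda N^{-1/3}$, the states at all four corners of the cycle are therefore within $O(N^{-1/3})$ of fully separable states.

In Result 1(b), by contrast, the four states converge to ground states at some $\lambda>0$, and these are entangled. Indeed, suppose that a product $\varphi\otimes\chi$ of a field state and a spin state were an eigenvector. Since $a+a^\dagger$ has no normalizable eigenvector, projecting the eigenvalue equation orthogonally to $\varphi$ forces $J_x\chi\propto\chi$. Projecting orthogonally to $\chi$ then forces $J_z\chi\propto\chi$. No state with $j>0$ satisfies both conditions.

The same Carnot limits are thus approached with entangled corner states and with asymptotically separable ones.

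## V. Conclusion

We have proved that the coupling alone makes the Dicke Otto machine universal for large $N$ at every pair of temperatures with $T_h/T_c\ne\omega_h/\omega_c$. Collective reservoirs suffice when the temperature ratio exceeds the frequency ratio, and local reservoirs suffice when it is smaller.

The gain in performance seen numerically in Ref. [3] extends to both Carnot bounds. With collective reservoirs, a deficit of order $N^{-1/3}$ is compatible with an output of order $N^{1/3}$ at temperatures of order $N^{2/3}$. With local reservoirs, fixed temperatures and $T_h/T_c<\omega_h/\omega_c$, the optimal deficit near $\lambda_*$ is exactly of order $N^{-1/2}$, and it is attained with an output of order $N^{1/2}$.

These statements concern the ideal quasistatic cycle. The strokes must resolve avoided crossings, so their duration may grow rapidly with $N$, and we make no claim about power. We have not determined whether the exponent $1/3$ for collective reservoirs is optimal.
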